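\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wU}{\widetilde{U}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Higher homotopy groups of hypersurface complements]
{Higher homotopy groups of hypersurface complements and the
undecidability of the topological type of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


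\begin{abstract}
We prove that no algorithm decides whether two complex polynomials are
topologically equivalent, or whether the complements of two affine
hypersurfaces are homotopy equivalent, homeomorphic, or diffeomorphic.
This holds for integer polynomials in a fixed number of variables whose
complements have fundamental group $\Z^{17}$. The same negative answer
holds for smooth affine hypersurfaces and for Milnor fibers of
homogeneous polynomials.

The obstruction lies in the higher homotopy groups. We construct a
hypersurface complement with abelian fundamental group in which the
equality of two triple Whitehead products cannot be decided.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

\subsection{Background}
Let $f\colon\C^\ell\to\C$ be a polynomial, with zero set $V(f)$ and
complement $M(f)=\C^\ell\setminus V(f)$. Two basic tasks are to compute
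the homotopy groups of $M(f)$, and to tell whether two polynomials have
the same topology.

The first task has been carried out in several settings. The method of
Zariski and van Kampen presents $\pi_1(M(f))$. The first non-zero higher
homotopy group was studied by Libgober \cite{Li} and by Libgober and
Tib\u ar \cite{LT}, under hypotheses on the singularities. When $f$ is a
product of linear forms, this group was computed by Hattori \cite{Ha} in
the generic case and by Papadima and Suciu \cite{PS} in the hypersolvable
case; see also Dimca and Papadima \cite{DP}. Papadima and Suciu pose the
computation of the homotopy groups of $M(f)$ as a general problem. They
also use their presentation to separate complements which have the same
fundamental group.

For the second task, recall that $f$ and $g$ are \emph{topologically
equivalent} if $g\circ\Psi=\psi\circ f$ for homeomorphisms $\Psi$ of
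$\C^\ell$ and $\psi$ of $\C$. Fukuda \cite{Fu} showed that there are
finitely many equivalence classes in each degree. Bodin and Tib\u ar
\cite{BT} gave numerical criteria for equivalence within families with
isolated singularities.

For closed manifolds, classification is impossible by Markov's theorem
\cite{Ma}. Its proof starts from manifolds with arbitrary finitely
presented fundamental group. It does not apply to $M(f)$, whose
fundamental group and rational homotopy are constrained by Hodge theory
\cite{Mo}. At the other extreme, the homotopy groups of a simply connected
finite complex are computable (Brown \cite{Br}), and simply connected
closed manifolds of dimension at least $5$ can be recognized (Nabutovsky
and Weinberger \cite{NW}). The latter authors single out free abelian
fundamental groups as a case to be understood.

\subsection{Results}
We show that neither task can be carried out in general, even when
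$\pi_1(M(f))$ is free abelian. Fix a finitely presented, torsion-free
group $G$ with unsolvable word problem; such a group exists by \cite{CM}.

\begin{theorem}
\label{thm:main}
There are an integer $\ell$ and an algorithm which assigns to each word
$u$ in the generators of $G$ two polynomials
$f_0,f_1\in\Z[x_1,\dots,x_\ell]$ with the following properties. Both
complements $M_\e=M(f_\e)$ have fundamental group $\Z^{17}$. Moreover:
\begin{enumerate}
\item \label{m1} If $u=1$ in $G$, there is a $C^\infty$ diffeomorphism
$\Psi$ of $\C^\ell$ such that $f_1\circ\Psi=f_0$.
\item \label{m2} If $u\ne1$ in $G$, the universal covers of $M_0$ and
$M_1$ are not homotopy equivalent. More precisely, the Hurewicz map
\[
\pi_{186}(M_\e)\otimes\Q\to H_{186}(\widetilde{M}_\e;\Q)
\]
is onto for $\e=0$, and is not onto for $\e=1$.
\end{enumerate}
\end{theorem}

When $\pi_1$ is abelian, the first non-zero higher homotopy group is a
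finitely generated module over a Laurent polynomial ring, so its word
problem is solvable. The next theorem shows that this fails for the later
groups. Brackets denote Whitehead products.

\begin{theorem}
\label{thm:word}
There are an integer polynomial $f$ with $\pi_1(M(f))=\Z^{17}$, and
classes $\alpha,\beta,\gamma\in\pi_{37}(M(f))$, such that no algorithm
decides, given $g\in\Z^{17}$, whether
\[
[g\cdot\alpha,[\beta,\gamma]]=[\alpha,[\beta,\gamma]]
\quad\text{in }\pi_{109}(M(f)).
\]
The same is true in $\pi_{109}(M(f))\otimes\Q$.
\end{theorem}

The numerical constants have not been optimized. Our polynomials have a
non-linear factor, and we do not settle the corresponding questions for
hyperplane arrangements.

The proofs take place in the complement $U$ of some middle-dimensional
subvarieties of $(\C^*)^{16}\times\C^{22}$. In \S\ref{sec:whitehead}, we
relate Whitehead products of meridians to the intersection points of such
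subvarieties. In \S\ref{sec:config}, we choose the subvarieties so that
triple products record the orbits of a group of integer matrices. This
yields Theorem~\ref{thm:word}, and one particular product $z$ which
vanishes exactly when $u=1$. For a finite complex, one would now attach a
cell along $z$, but that operation is not algebraic. Instead, we represent
$z$ by a polynomial map in \S\ref{sec:poly}, and remove the graph of this
map in \S\ref{sec:proofs}.

Several ingredients are borrowed. The matrix group is Mihailova's
subgroup \cite{Mi} of a product of two free groups, whose orbit problems
are studied in \cite{BMV}. Undecidability was encoded in commutator
relations by Kharlampovich \cite{Kh}, and in rational homotopy by Anick
\cite{An}. Our local relations resemble those found for subspace
arrangements in \cite{CCX}. In \S\ref{sec:poly} we use shears as in
\cite{Wi}, Jouanolou's device \cite{Jo}, and Quillen's way of clearing
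denominators \cite{Qu}. For polynomial representatives of maps between
spheres, see the survey \cite{ABH}.

\subsection{Applications}
Any equivalence relation lying between the two alternatives of
Theorem~\ref{thm:main} is undecidable. Here are some instances, with
$\ell$ as in that theorem.

\begin{corollary}
\label{cor:list}
None of the following can be decided by an algorithm, given
$f,g\in\Z[x_1,\dots,x_\ell]$:
\begin{enumerate}
\item \label{c1} whether $f$ and $g$ are topologically equivalent;
\item \label{c2} whether the pairs $(\C^\ell,V(f))$ and $(\C^\ell,V(g))$
are homeomorphic;
\item \label{c3} whether $M(f)$ and $M(g)$ are homotopy equivalent,
homeomorphic, or diffeomorphic;
\item \label{c4} the three questions in \eqref{c3} for $f^{-1}(1)$ and
$g^{-1}(1)$, assumed smooth.
\end{enumerate}
Parts \eqref{c3} and \eqref{c4} also hold for homogeneous polynomials in
$\ell+1$ variables, that is, for complements and Milnor fibers of
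homogeneous singularities.
\end{corollary}

\begin{corollary}
\label{cor:count}
The number of homotopy types of complements of hypersurfaces of degree at
most $D$ in $\C^\ell$ is finite, but is not a computable function of $D$.
\end{corollary}

\section{Whitehead products of meridians}
\label{sec:whitehead}

We begin with the homotopy theory. Lemma~\ref{lem:torus} produces
relations among Whitehead products, and Proposition~\ref{prop:detect}
shows that certain products survive.

\subsection{The setting}
Let $E=\C^{2n}$, with $n\ge2$, and set $d=2n-1$. Let $A,B,C\subset E$ be
closed analytic subsets of pure dimension $n$, no two with a common
irreducible component. We assume the components are smooth, and call them
\emph{sheets}. There may be infinitely many of them.

The space $Y=E\setminus(A\cup B\cup C)$ is simply connected, by general
position. Alexander duality gives
\[
\widetilde H_j(Y)\cong H_c^{4n-1-j}(A\cup B\cup C).
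\]
Hence $\widetilde H_j(Y)=0$ unless $d\le j\le 2d$. Furthermore,
$\pi_d(Y)=H_d(Y)$ is free abelian on the \emph{meridians} of the sheets,
the boundaries of small normal discs. The coordinates of a class in this
basis are its linking numbers with the sheets. We write
\[
V=H_d(Y;\Q)=V_A\oplus V_B\oplus V_C .
\]
Since $d$ is odd, iterated Whitehead products of meridians obey the
ordinary antisymmetry and Jacobi identities. In particular,
\begin{equation}
\label{eq:jacobi}
[a,c]=0\ \Longrightarrow\ [[a,b],c]=[a,[b,c]].
\end{equation}

\begin{definition}
A point $P\in(A\cap B)\setminus C$ is a \emph{crossing} of $A$ and $B$ if
each sheet of $A$ through $P$ is transverse there to each sheet of $B$
through $P$, and at least one of $A$, $B$ has only one sheet through $P$.
We denote by $a_P$ the sum of the meridians of the sheets of $A$ through
$P$, and define $b_P$ likewise. The same terms apply to the other two
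pairs.
\end{definition}

\begin{lemma}
\label{lem:torus}
Near a crossing $P$ of $A$ and $B$, there is a torus
$S^d\times S^d\subset Y$ whose factors represent $a_P$ and $b_P$. In
particular, $[a_P,b_P]=0$.
\end{lemma}

\begin{proof}
By symmetry, assume $B$ has one sheet at $P$. Choose local coordinates
$(p,q)\in\C^n\times\C^n$ centered at $P$, with $B=\{q=0\}$. For small
$\delta$, and $\delta'$ much smaller, $A$ misses
$\{|p|=\delta,\ |q|\le\delta'\}$. Take the torus
$\{|p|=\delta,\ |q|=\delta'\}$.

Its second factor bounds a disc $\{p=p_0\}$, which meets $B$ once and
misses the other sheets. Its first factor bounds a disc $\{q=q_0\}$, which
misses $B$. This disc has the same intersection number with each sheet of
$A$ as the disc $\{q=0\}$. That number is $1$ for the sheets through $P$,
and $0$ for the rest.
\end{proof}

For $x\in\pi_{3d-2}(Y)$, let $\bar x\in H_{3d-3}(\Omega Y;\Q)$ be the
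Hurewicz image of the adjoint of $x$.

\begin{prop}
\label{prop:detect}
Assume that all points of $A\cap B$ and of $B\cap C$ are crossings, and
that $H^1_c(A)=H^1_c(B)=H^1_c(C)=0$. Let
$\varphi\colon V_A\otimes V_B\otimes V_C\to\Q$ be a linear map vanishing on
\[
a_P\otimes b_P\otimes V_C\quad(P\in A\cap B),\qquad
V_A\otimes b_P\otimes c_P\quad(P\in B\cap C).
\]
Then there is a linear map $\Phi\colon H_{3d-3}(\Omega Y;\Q)\to\Q$ such
that
\[
\Phi\bigl(\,\overline{[a,[b,c]]}\,\bigr)=\varphi(a\otimes b\otimes c)
\]
for all meridians $a\in V_A$, $b\in V_B$, $c\in V_C$.
\end{prop}

\begin{proof}
All homology is rational. Let $I\subset V\otimes V$ be the image of the
reduced diagonal on $H_{2d}(Y)$. Extend $\varphi$ by zero to the other
summands of $V^{\otimes3}$. We first show that $\varphi$ vanishes on
$I\otimes V+V\otimes I$.

Set $Y'=E\setminus(A\cup B)$. By duality,
$H_{2d}(E\setminus A)=H^1_c(A)=0$, and similarly for $B$. Hence the
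Mayer--Vietoris boundary
\[
H_{2d+1}(E\setminus(A\cap B))\to H_{2d}(Y')
\]
is onto. Its source is spanned by small spheres around the crossings. It
sends these, up to sign, to the tori of Lemma~\ref{lem:torus}. By
naturality of the diagonal for $Y\subset Y'$, the projection of $I$ to
$V_A\otimes V_B$ lies in the span of the tensors $a_P\otimes b_P$. Thus
$\varphi(I\otimes V)=0$. The same argument for $B$ and $C$ gives
$\varphi(V\otimes I)=0$.

Now filter the cobar construction of Adams \cite{Ad} by word length. The
resulting multiplicative spectral sequence converges to $H_*(\Omega Y)$.
Its $E^1$-term is the tensor algebra on $\widetilde H_*(Y)$, with degrees
lowered by one, and $d^1$ is induced by the reduced diagonal. Every letter
has degree at least $d-1$. So in degree $3d-3$ the longest words have
length three, and they form $V^{\otimes3}$. They support no differentials.
The image of $d^1$ in $V^{\otimes 3}$ is $I\otimes V+V\otimes I$. The only
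other possible incoming differential starts at $H_{3d-1}(Y)=0$. Therefore
the Pontryagin product induces an injection
\[
V^{\otimes3}/(I\otimes V+V\otimes I)\hookrightarrow H_{3d-3}(\Omega Y).
\]
Extend $\varphi$ along this injection. By Samelson's theorem \cite{Sa},
\[
\overline{[a,[b,c]]}=\pm(abc-acb-bca+cba),
\]
with a sign depending only on $d$. Only the first word contributes, and
the sign may be absorbed into $\Phi$.
\end{proof}

\section{The configuration associated to a word}
\label{sec:config}

We now translate the word $u$ into a linear group action, and then into a
configuration of subvarieties. From here on,
\[
n=19,\qquad d=37,\qquad k=3d-2=109.
\]

\subsection{A linear action}
Write $G=\langle S\mid\mathcal R\rangle$, and let $\F$ be the free group
on $S$ and one more letter, $s_0$. Define
$\lambda_0,\dots,\lambda_m\in\F\times\F$ as follows. Set
$\lambda_0=(1,1)$. Let $\lambda_1,\dots,\lambda_{m-1}$ be the pairs
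$(s,s)$, for $s\in S\cup\{s_0\}$, and $(1,r)$, for $r\in\mathcal R$.
Finally, set
\[
\lambda_m=(1,\,s_0us_0^{-1}u^{-1}).
\]
The integer $m$ and the group
$\Lambda=\langle\lambda_1,\dots,\lambda_{m-1}\rangle$ do not depend on $u$.
The two entries of an element of $\Lambda$ are equal in $G*\Z$, and
$\Lambda$ contains $(1,w)$ for every conjugate $w$ of a relator. Hence
\begin{equation}
\label{eq:mih}
(1,w)\in\Lambda\iff w=1\text{ in }G*\Z .
\end{equation}

Embed $\F$ in the free group generated by
$\left(\begin{smallmatrix}1&4\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\4&1\end{smallmatrix}\right)$. Then
$\F\times\F$ acts by left multiplication on the lattice
$L=M_2(\Z)\oplus M_2(\Z)\cong\Z^8$. Each element $\lambda$ acts as the
identity modulo $4$, so $\det(\lambda+1)\ne0$. Let $\omega$ be half the
pair of identity matrices, and set $L'=\omega+L$. The action preserves
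$L'$. It is free on $L'$, because both matrices in an element of $L'$ have
non-zero determinant.

\begin{lemma}
\label{lem:group}
If $u=1$ in $G$, then $\lambda_m\in\Lambda$. If $u\ne1$ in $G$, there is a
function $h\colon L'\to\Z$ with $h(\lambda_iv)=h(v)+\delta_{im}$ for all
$v\in L'$ and $0\le i\le m$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:mih}. If $u\ne1$, then $u$ has
infinite order, so $\langle u,\theta\rangle\cong\Z^2$ in
$G\times\langle\theta\rangle=G\times\Z$. Form the HNN extension with
stable letter $s_0$, acting by $u\mapsto u\theta$, $\theta\mapsto\theta$.
In this group, $\theta$ is central of infinite order, and
$s_0us_0^{-1}u^{-1}=\theta$.

For $(w,w')$ in $\Lambda'=\langle\Lambda,\lambda_m\rangle$, the image of
$w^{-1}w'$ in the extension is a power $\theta^{\chi(w,w')}$. The map
$\chi\colon\Lambda'\to\Z$ is a homomorphism, with
$\chi(\lambda_i)=\delta_{im}$. Pick a point $v_0$ in each $\Lambda'$-orbit
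of $L'$, and set $h(\lambda v_0)=\chi(\lambda)$. This is well defined,
since the action is free.
\end{proof}

\subsection{The incidence pattern}
Let $T=(L\otimes\C^*)^2\cong(\C^*)^{16}$, with points $t=(t',t'')$. The
point $\xi=\exp(2\pi i\omega)\in L\otimes\C^*$ has coordinates $\pm1$, and
is fixed by every $\lambda_i$. We will construct subvarieties of three
\emph{colors},
\[
A_0,\ A_1,\ A_*;\qquad B_0,\dots,B_m,\ B_*;\qquad C_0,\ C_*.
\]
Each of them, $K$, will lie over a \emph{support} $T_K\subset T$. The
three starred varieties have support $T$. The other supports are
\begin{gather*}
T_{A_0}=\{t'=\xi\},\qquad T_{A_1}=\{t''=\xi\},\\
T_{B_i}=\{t''=\lambda_i(t')\},\qquad T_{C_0}=\{t't''=1\}.
\end{gather*}
These have dimension $8$. Those of different colors are transverse, since
$\lambda_i$ and $\lambda_i+1$ are invertible over $\Q$. We prescribe the
following \emph{marked points}.
\[
\begin{array}{l|c|l}
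\text{point}&\text{lies over}&\text{lies on}\\ \hline
P_i\ (1\le i\le m)&(1,1)&B_0,\ B_i,\ C_0\\
Q_i\ (0\le i<m)&(\xi,\xi)&A_0,\ A_1,\ B_i\\
Q_m&(\xi,\xi)&A_0,\ A_1,\ A_*,\ B_m\\
R&(1,1)&A_*,\ B_m,\ B_*\\
R'&(1,1)&B_*,\ C_0,\ C_*\\
O_j\ (j=0,1)&(\xi,\xi)&A_j,\ C_0\\
O_*&(1,1)&A_*,\ C_0
\end{array}
\]
We also need the complement of three disjoint affine subspaces of
codimension $n$,
\begin{equation}
\label{eq:W}
W=\{(w,y_1,y_2,y_3)\in\C\times(\C^{n-1})^3\mid
(w,y_i)\ne(i,0)\text{ for }i=1,2,3\}.
\end{equation}
Let $\iota_1,\iota_2,\iota_3\in\pi_d(W)$ be their meridians.

\begin{prop}
\label{prop:config}
From $u$ one can compute closed subvarieties $A_0,\dots,C_*$ of
$X=T\times\C^{22}$, each defined by $n$ equations over $\Q$, with the
following properties. Here $\mathcal A$, $\mathcal B$, $\mathcal C$ are
the unions of the varieties of each color, and
$U=X\setminus(\mathcal A\cup\mathcal B\cup\mathcal C)$.
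\begin{enumerate}
\item \label{p1} Each $K$ is smooth of dimension $n$, and is isomorphic
over $T$ to the product of $T_K$ with an affine space. Each of
$\mathcal A$, $\mathcal B$, $\mathcal C$ is isomorphic over $T$ to the
product of a variety with $\C$.
\item \label{p2} There are distinct points as in the table, each lying on
the listed varieties and no others. Varieties of different colors are
transverse at these points.
\item \label{p3} $\mathcal A\cap\mathcal B=\{Q_0,\dots,Q_m,R\}$ and
$\mathcal B\cap\mathcal C=\{P_1,\dots,P_m,R'\}$.
\item \label{p4} There is a computable polynomial map
$\Theta\colon\C^{3n-2}\to X$ over $\Q$, with image in one fiber of
$X\to T$, such that $\Theta(W)\subset U$. It sends
$\iota_1,\iota_2,\iota_3$ to meridians of $A_*,B_*,C_*$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: interpolation.} We first work in $T\times\C^{18}$, with
affine coordinates $\sigma_1,\dots,\sigma_{18}$. Place the marked points
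over the listed points of $T$, with distinct integer values of $\sigma_1$
and with $\sigma_2=\dots=\sigma_{18}=0$. Take $K$ of the form
\begin{align*}
K&=\{t\in T_K,\ (\sigma_{10},\dots,\sigma_{18})
=\phi_K(\sigma_1,\dots,\sigma_9)\}&&\text{($K$ unstarred)},\\
K&=\{(\sigma_2,\dots,\sigma_{18})=\phi_K(t,\sigma_1)\}
&&\text{($K$ starred)}.
\end{align*}
Each $K$ has dimension $17$, and is defined by $17$ equations. By the
Chinese remainder theorem, we may prescribe the value and the differential
of the regular map $\phi_K$ at the projection of each marked point. Let
the value be zero if $K$ is listed for that point, and non-zero otherwise.

For unstarred $K$, let the differential be $0$, $\id$, or $-\id$,
according to the color. Unstarred varieties of different colors are then
transverse at the marked points. For starred $K$, the possible tangent
spaces form a Zariski-dense open subset of the Grassmannian. So we may
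choose them, one after another, to be transverse to the tangent spaces
already chosen.

The point $t_0=(1,(2,\dots,2))\in T$ lies on none of the $8$-dimensional
supports. We may thus also require that
$\phi_K(t_0,\sigma_1)=(0,\dots,0,i)$ for all $\sigma_1$, with $i=1,2,3$
for $K=A_*,B_*,C_*$.

\emph{Step 2: removing unwanted intersections.} The points $Q_i$ and $R$
are isolated in $\mathcal A\cap\mathcal B$. Hence there is a regular
function $\psi$ on $T\times\C^{18}$, defined over $\Q$, which is $1$ at
these points and $0$ on the rest of $\mathcal A\cap\mathcal B$. Choose
$\psi'$ in the same way for the points $P_i$ and $R'$ of
$\mathcal B\cap\mathcal C$. Add four coordinates $\rho_1,\dots,\rho_4$,
and add two equations to each variety, according to its color:
\[
\mathcal A\colon\ \rho_2=\rho_3=0;\qquad
\mathcal B\colon\ \rho_2=\psi\rho_1-1,\ \ \rho_4=\psi'\rho_3-1;\qquad
\mathcal C\colon\ \rho_1=\rho_4=0.
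\]
This multiplies each union by $\C^2$, and gives \eqref{p1}.

On the new $\mathcal A\cap\mathcal B$ we have $\psi\rho_1=1$. So this set
consists of one point over each of $Q_i$, $R$, with $\rho=(1,0,0,-1)$.
Likewise, the new $\mathcal B\cap\mathcal C$ consists of one point over
each of $P_i$, $R'$, with $\rho=(0,-1,1,0)$. Lift $O_0,O_1,O_*$ by setting
$\rho=0$. A vector tangent to two varieties of different colors at a
marked point has zero component in the old coordinates. The four new
equations then force $d\rho=0$. This proves \eqref{p2} and \eqref{p3}.

\emph{Step 3: the map $\Theta$.} Only the starred varieties meet the fiber
$\{t_0\}\times\C^{22}$. In this fiber, the $i$-th of them lies in the
hyperplane $\sigma_{18}=i$. It is a graph over three coordinates, namely
$\sigma_1$ and two of the $\rho$'s. Setting these three to zero defines an
affine subspace of that hyperplane, of dimension $18=n-1$. It meets the
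variety in one point, transversely within the hyperplane. Parametrize this
subspace by an affine map $\nu_i$ on $\C^{n-1}$, with $\nu_i(0)$ the point
of intersection.

Let $L_1,L_2,L_3$ be the Lagrange polynomials with $L_i(j)=\delta_{ij}$,
and set
\[
\Theta(w,y_1,y_2,y_3)=\Bigl(t_0,\ \sum_{i=1}^3L_i(w)\,\nu_i(y_i)\Bigr).
\]
Then $\sigma_{18}\circ\Theta=w$. So the preimage of the $i$-th starred
variety is $\{w=i,\ y_i=0\}$, and $\Theta$ is transverse to this variety.
This proves \eqref{p4}.

Every choice above can be made over $\Q$, by linear algebra, Gr\"obner
bases, or a search among rational points of a non-empty Zariski-open set.
\end{proof}

\subsection{Relations in the universal cover}
By general position, $\pi_1(U)=\pi_1(T)=L^2$. The universal cover of $X$
is $E=(L\otimes\C)^2\times\C^{22}\cong\C^{2n}$. Denote by $(x,y)$ the
first two blocks of coordinates. Let $A,B,C\subset E$ be the preimages of
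$\mathcal A,\mathcal B,\mathcal C$. The space $Y$ of \S\ref{sec:whitehead}
is then the universal cover $\wU$.

By Proposition~\ref{prop:config}, all lifts of marked points are
crossings. Each of $A,B,C$ has a factor $\C$, so its $H^1_c$ vanishes.
Thus Proposition~\ref{prop:detect} applies.

The sheets over $K$ correspond to the components of the preimage of $T_K$.
For $v\in L'$ and $l\in L$, we write
\[
a_0(v),\qquad a_1(v),\qquad b_i(l),\qquad c(l)
\]
for the meridians of the sheets of $A_0$, $A_1$, $B_i$, $C_0$ lying over
$\{x=v\}$, $\{y=v\}$, $\{y-\lambda_ix=l\}$, $\{x+y=l\}$, respectively.
Each starred variety has a single sheet; call the meridians
$a_*,b_*,c_*$. Applying Lemma~\ref{lem:torus} at all lifts of the marked
points, we obtain:
\begin{align}
[b_0(y-x)+b_i(y-\lambda_ix),\ c(x+y)]&=0
&&(x,y\in L,\ i\ge1),\label{eq:P}\\
[a_0(x)+a_1(y)+\delta_{im}a_*,\ b_i(y-\lambda_ix)]&=0
&&(x,y\in L',\ i\ge 0),\label{eq:Q}\\
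[a_*,\ b_m(l)+b_*]&=0&&(l\in L),\label{eq:R}\\
[b_*,\ c(l)+c_*]&=0&&(l\in L),\label{eq:R'}\\
[a_0(v),c(l)]=[a_1(v),c(l)]=[a_*,c(l)]&=0
&&(v\in L',\ l\in L).\label{eq:O}
\end{align}
The first four lines account for all points of $A\cap B$ and $B\cap C$.
Define elements of $\pi_k(U)=\pi_k(\wU)$ by
\[
\mu(v)=[a_0(v),[b_0(0),c(0)]],\qquad z=[a_*,[b_*,c_*]].
\]

\begin{theorem}
\label{thm:machine}
With notation as above:
\begin{enumerate}
\item \label{t1} $\mu(\lambda_iv)=\mu(v)-\delta_{im}z$, for all $v\in L'$
and $0\le i\le m$.
\item \label{t2} Suppose $h\colon L'\to\Q$ and $h_*\in\Q$ satisfy
$h(\lambda_iv)=h(v)+\delta_{im}h_*$ for all $i$ and $v$. Then there is a
linear form $\Phi$ on $H_{k-1}(\Omega\wU;\Q)$ with
$\Phi(\overline{\mu(v)})=-h(v)$ and $\Phi(\bar z)=h_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{t1} Abbreviate $b_i=b_i(0)$, $c=c(0)$, and $\beta=[b_0,c]$. By
\eqref{eq:P}, $[b_i,c]=-\beta$ for $i\ge1$. Take \eqref{eq:Q} at
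$(x,y)=(v,\lambda_iv)$, and bracket it with $c$. By \eqref{eq:O} and
\eqref{eq:jacobi},
\[
\mu(v)+[a_1(\lambda_iv),\beta]+\delta_{im}[a_*,\beta]=0.
\]
The case $i=0$ gives $[a_1(v),\beta]=-\mu(v)$ for all $v$. It remains to
check that $[a_*,\beta]=-z$. By \eqref{eq:jacobi}, \eqref{eq:R}, and
\eqref{eq:R'},
\[
[a_*,\beta]=-[[a_*,b_m],c]=[[a_*,b_*],c]=[a_*,[b_*,c]]=-z.
\]

\eqref{t2} We define the map $\varphi$ of Proposition~\ref{prop:detect} by
giving a linear form $\varphi_{b,\gamma}$ on $V_A$ for each pair of
meridians $b\in V_B$, $\gamma\in V_C$.

Call a pair $(b_i(l),c(l'))$ \emph{integral} if the unique solution
$P=(x_0,y_0)$ of the system $y-\lambda_ix=l$, $x+y=l'$ lies in $L^2$. All
other pairs, including those involving $b_*$ or $c_*$, are non-integral.
Define linear forms $\psi_P$ and $\psi_*$ on $V_A$ by
\[
\begin{array}{c|ccc}
&a_0(v)&a_1(v)&a_*\\ \hline
\psi_P&h(v-x_0)&-h(v-y_0)&h_*\\
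\psi_*&-1&0&1
\end{array}
\]
Put $\vartheta(c(l))=h_*$ and $\vartheta(c_*)=-h_*$, and set
\[
\varphi_{b,\gamma}=
\begin{cases}
-\psi_P&\text{if $b=b_0(l)$ and the pair is integral},\\
\psi_P&\text{if $b=b_i(l)$, $i\ge1$, and the pair is integral},\\
\vartheta(\gamma)\psi_*&\text{if $b=b_m(l)$ and the pair is not integral},\\
-\vartheta(\gamma)\psi_*&\text{if $b=b_*$},\\
0&\text{otherwise}.
\end{cases}
\]
We check the four families of crossings in turn.

The two pairs occurring in \eqref{eq:P} are integral, with the same
solution $P$. Their forms add up to zero.

For \eqref{eq:Q}, put $l=y-\lambda_ix$. We must show that
$\varphi_{b_i(l),\gamma}$ vanishes on $a_0(x)+a_1(y)+\delta_{im}a_*$. For
a non-integral pair, this is clear from the definition of $\psi_*$. For an
integral pair, put $v=x-x_0$. Then $y-y_0=\lambda_iv$, and the value is
$\pm(h(v)-h(\lambda_iv)+\delta_{im}h_*)=0$.

For \eqref{eq:R}, note that
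$\varphi_{b_m(l),\gamma}(a_*)=\vartheta(\gamma)=-\varphi_{b_*,\gamma}(a_*)$,
whether or not the first pair is integral.

For \eqref{eq:R'}, use $\vartheta(c(l))+\vartheta(c_*)=0$.

Proposition~\ref{prop:detect} now provides $\Phi$. Its values on the two
products are $\varphi_{b_0(0),c(0)}(a_0(v))=-h(v)$ and
$\varphi_{b_*,c_*}(a_*)=h_*$.
\end{proof}

\begin{corollary}
\label{cor:z}
If $u=1$ in $G$, then $z=0$ in $\pi_k(U)$. If $u\ne1$ in $G$, then
$\bar z\ne0$ in $H_{k-1}(\Omega\wU;\Q)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:machine}\eqref{t1}, the function $\mu$ is
$\Lambda$-invariant. If $u=1$, then $\lambda_m\in\Lambda$, and so
$z=\mu(v)-\mu(\lambda_mv)=0$. If $u\ne1$, apply
Theorem~\ref{thm:machine}\eqref{t2} to the function $h$ from
Lemma~\ref{lem:group}, with $h_*=1$.
\end{proof}

\section{A polynomial representative for a Whitehead product}
\label{sec:poly}

A polynomial map from a simply connected variety to $U$ lands in one fiber
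of $U\to T$. The starred varieties were introduced for this reason: the
class $z$ comes from a single fiber, as the image under $\Theta$ of
\[
z_W=[\iota_1,[\iota_2,\iota_3]]\in\pi_k(W).
\]
We now represent $z_W$ algebraically. The source will be an affine
hypersurface which maps non-trivially to $S^k$.

\begin{prop}
\label{prop:poly}
Set $N=6n-1$. There are a smooth hypersurface $Z=V(q)\subset\C^N$, with
$dq\ne0$ along $Z$, and a polynomial map $J\colon\C^N\to\C^{3n-2}$, both
defined over $\Q$, such that $J(Z)\subset W$ and
\[
J|_Z\simeq(\pm z_W)\circ\kappa\quad\text{as maps }Z\to W.
\]
Here $\kappa\colon Z\to S^k$ is a continuous map which is non-zero on
$H_k(-;\Q)$.
\end{prop}

\begin{proof}
\emph{Step 1: loops representing the meridians.} Let
$e=(1,0,\dots,0)\in\C^{n-1}$, and take $o=(0,e,e,e)$ as the base point of
$W$. Write $y_{j,1}$ for the first coordinate of $y_j$, and
$\langle\,,\rangle$ for the standard bilinear form. Set
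\[
\Pi=\{(s,\eta,\eta')\in\C\times\C^{n-1}\times\C^{n-1}\mid D\ne0\},
\qquad D=s\langle\eta',\eta\rangle .
\]
Fix $i\in\{1,2,3\}$. For a point of $\Pi$ and $\tau\in\C$, consider the
following four shears of $\C^{3n-2}$, each of which changes only the
indicated coordinate:
\begin{align*}
y_i&\mapsto y_i+\tau\,(1-w/i)\,(\eta-e),&
w&\mapsto w+\tau\,(i+s)\,
\frac{\langle\eta',y_i\rangle}{\langle\eta',\eta\rangle}
\prod_{j\ne i}y_{j,1},\\
y_i&\mapsto y_i+\tau\,\frac{w-i}{s}\,(e-\eta),&
w&\mapsto w-\tau\,(i+s)\prod_{j}y_{j,1}.
\end{align*}
Each preserves the three subspaces removed in \eqref{eq:W}. Let $g_i$ be
their composite, applied in reading order. At $\tau=0$ it is the identity.
At $\tau=1$, the four shears carry $o$ around the rectangle
\[
(w,y_i)=(0,e),\ (0,\eta),\ (i+s,\eta),\ (i+s,e),\ (0,e),
\]
while the other $y_j$ stay equal to $e$. So $\tau\mapsto g_i(o)$, for
$0\le\tau\le1$, defines a map $\Pi\to\Omega W$. Letting the four shears
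act one at a time gives a homotopy from this map to the family of
rectangular loops.

That family factors through the projection
\[
\Pi\to\C^*\times(\C^{n-1}\setminus0)\simeq S^1\times S^{2n-3},
\]
which has the continuous section $\eta'=\bar\eta$. The manifold
$S^1\times S^{2n-3}$ has dimension $d-1$, and $\Omega W$ is
$(d-2)$-connected. Hence the family factors, up to homotopy, through the
degree one collapse onto $S^{d-1}$. The resulting class in
$\pi_{d-1}(\Omega W)=\pi_d(W)$ is determined by linking numbers.

To compute these, take $|s|=\frac12$ and $|\eta|=1$, and fill in the
rectangles:
\[
(w,y_i)=\bigl(\tau_1(i+s),\ e+\tau_2(\eta-e)\bigr),\qquad
0\le\tau_1,\tau_2\le1 .
\]
This chain misses the $j$-th subspace for $j\ne i$. It meets the $i$-th
subspace once and transversely, at $s=\frac12$, $\eta=-e$,
$\tau_1=i/(i+\frac12)$, $\tau_2=\frac12$. So the class is $\pm\iota_i$.

In summary, the map $\Pi\to\Omega W$ is homotopic to the adjoint of
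$\pm\iota_i$ composed with a map $\kappa_0\colon\Pi\to S^{d-1}$. The map
$\kappa_0$ is non-zero on rational homology in degree $d-1$.

\emph{Step 2: the commutator.} Consider algebraic families $g(\zeta,\tau)$
of automorphisms of $\C^{3n-2}$ preserving $W$, parametrized by
$\Pi^3\times\C$, with $g(\zeta,0)=\id$ and $g(\zeta,1)(o)=o$. They form a
group under composition. Evaluation at $o$ gives a map from this group to
the group of homotopy classes $[\Pi^3,\Omega W]$. The square
$(\tau_1,\tau_2)\mapsto g(\zeta,\tau_1)g'(\zeta,\tau_2)(o)$ shows that
this map is an anti-homomorphism.

Let $g_i$ depend on the $i$-th factor of $\Pi^3$, and let $g$ be the group
commutator $[g_1,[g_2,g_3]]$. Set $\Gamma(\zeta,\tau)=g(\zeta,\tau)(o)$.
Then $\Gamma\colon\Pi^3\times\C\to W$ is a regular map, equal to $o$ at
$\tau=0$ and $\tau=1$. Commutators in $\Omega W$ define Samelson products,
which are adjoint, up to sign, to Whitehead products \cite[Ch.~X]{Wh}. So
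the map $\Pi^3\to\Omega W$ given by $\Gamma$ is homotopic to the adjoint
of $\pm z_W$ composed with
\[
\kappa_1\colon\Pi^3\xrightarrow{\ \kappa_0^3\ }(S^{d-1})^3\to
S^{d-1}\wedge S^{d-1}\wedge S^{d-1}=S^{k-1}.
\]

\emph{Step 3: clearing denominators.} Write
$\Gamma=o+\tau(1-\tau)\Gamma'$. Let $D_1,D_2,D_3$ be the function $D$ on
the three factors of $(\C^{2n-1})^3$. Choose $\nu\ge1$ so that
$(D_1D_2D_3)^{\nu-1}\Gamma'$ is a polynomial. On
$\C^N=(\C^{2n-1})^3\times\C^2$, with coordinates $(\zeta,\alpha,\beta)$,
define
\[
q=\alpha D_1^\nu+\beta(D_2D_3)^\nu-1,\qquad
J=o+\alpha\beta\,(D_1D_2D_3)^\nu\,\Gamma'(\zeta,\alpha D_1^\nu).
\]
The partial derivatives of $q$ in $\alpha$ and $\beta$ do not both vanish
on $Z=V(q)$. The map $J$ is polynomial. It equals $o$ where
$D_1D_2D_3=0$, and it equals $\Gamma(\zeta,\alpha D_1^\nu)$ at all other
points of $Z$. Thus $J(Z)\subset W$.

The projection $(\zeta,\alpha,\beta)\mapsto\zeta$ makes $Z$ a bundle of
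affine lines over $Z^\circ=Z_1\cup Z_2$, where
\[
Z_1=\{D_1\ne0\}\simeq\Pi,\qquad Z_2=\{D_2D_3\ne0\}\simeq\Pi^2,\qquad
Z_1\cap Z_2=\Pi^3 .
\]
Choose a partition of unity $(\chi,1-\chi)$ subordinate to $(Z_1,Z_2)$.
The formulas $\alpha=\chi/D_1^\nu$ and $\beta=(1-\chi)/(D_2D_3)^\nu$ define
a section $Z^\circ\to Z$, which is a homotopy equivalence. Along it, $J$
equals $\Gamma(\zeta,\chi(\zeta))$ on $\Pi^3$, and equals $o$ near the
complement of $\Pi^3$.

The homotopy from Step~2 therefore induces a homotopy from $J$ to
$(\pm z_W)\circ\kappa$, where
\[
\kappa\colon Z^\circ\to\Sigma S^{k-1}=S^k,\qquad
\kappa(\zeta)=[\kappa_1(\zeta),\chi(\zeta)].
\]
Up to sign, $\kappa^*[S^k]$ is the Mayer--Vietoris coboundary of
$\kappa_1^*[S^{k-1}]\in H^{k-1}(\Pi^3;\Q)$. The latter class is a cross
product of three non-zero classes of positive degree. It is therefore not
in the image of $H^*(Z_1)\oplus H^*(Z_2)$, and $\kappa^*[S^k]\ne0$.
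\end{proof}

\section{Hypersurface complements}
\label{sec:proofs}

We now pass from $U$ to the complement of a single hypersurface, and prove
the results stated in \S\ref{sec:intro}.

\subsection{The polynomials}
\label{subsec:polys}
View $X$ as an open subset of $\C^{38}$, with coordinates $p$. Form all
products of the monomial $t_1\cdots t_{16}$ with one defining equation of
each of the $m+7$ varieties, after clearing denominators. This gives a
polynomial map $\bF\colon\C^{38}\to\C^r$ with zero set
$\C^{38}\setminus U$. The number $r=19^{m+7}$ does not depend on $u$.

From now on, $\zeta$ denotes a point of $\C^N$. Let
$j_1=\Theta\circ J\colon\C^N\to\C^{38}$, and let $j_0$ be the constant map
with value $\Theta(o)$. Both maps send $Z$ into $U$, and in fact into a
single fiber of $U\to T$. By Propositions~\ref{prop:config}\eqref{p4} and
\ref{prop:poly},
\begin{equation}
\label{eq:j1}
j_1|_Z\simeq(\pm z)\circ\kappa\quad\text{as maps }Z\to U.
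\end{equation}
For $\e=0,1$, set
\[
\bg_\e(p,\zeta)=\bigl(p-j_\e(\zeta),\,q(\zeta)\bigr)\in\C^{39}.
\]
The zero set $Z_\e$ of $\bg_\e$ is the graph of $j_\e|_Z$. It is a closed
submanifold of $U\times\C^N$, of complex codimension $39$. With new
variables $\mathbf y\in\C^r\otimes\C^{39}$, define
\begin{equation}
\label{eq:f}
f_\e(p,\zeta,\mathbf y)=
\bigl\langle\mathbf y,\ \bF(p)\otimes\bg_\e(p,\zeta)\bigr\rangle .
\end{equation}
Multiplying by a common integer, we may assume that $f_0$ and $f_1$ have
integer coefficients. They are computable from $u$, and the number of
variables is $\ell=38+N+39r$.

Put $U_\e=(U\times\C^N)\setminus Z_\e$. The map
$M_\e\to U_\e\times\C^*$ given by $(p,\zeta,f_\e)$ is a bundle of affine
spaces. Hence
\begin{equation}
\label{eq:type}
M_\e\simeq U_\e\times\C^*,\qquad
f_\e^{-1}(a)\simeq U_\e\ \text{ for }a\ne0,
\end{equation}
and the fibers $f_\e^{-1}(a)$, $a\ne0$, are smooth. By general position,
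$\pi_1(U_\e)=\pi_1(U)=\Z^{16}$. Thus $\pi_1(M_\e)=\Z^{17}$.

The next two propositions, together with Corollary~\ref{cor:z}, prove
Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:equiv}
If $z=0$, there is a diffeomorphism $\Psi$ of $\C^\ell$ with
$f_1\circ\Psi=f_0$.
\end{prop}

\begin{proof}
We start with an observation. Let $H_s$, $0\le s\le1$, be a smooth family
of maps from a manifold to $\C^a$. Suppose they all have the same zero
set, and are independent of $s$ on a neighborhood of it. Then
$H_1=\Xi H_0$ for some smooth function $\Xi$ with values in
$\mathrm{GL}_a(\C)$. Indeed, the matrix
$\Upsilon_s=(\partial_sH_s)H_s^*/|H_s|^2$ extends smoothly by zero, and
$\partial_sH_s=\Upsilon_sH_s$. Take $\Xi=\Xi_1$, where
$\partial_s\Xi_s=\Upsilon_s\Xi_s$ and $\Xi_0=\id$.

By \eqref{eq:j1}, there is a smooth homotopy $j_s\colon Z\to U$ from
$j_0|_Z$ to $j_1|_Z$. Extend it to a smooth homotopy
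$j_s\colon\C^N\to\C^{38}$ from $j_0$ to $j_1$, and put
$\bg_s=(p-j_s(\zeta),q(\zeta))$.

Choose a smooth function $\chi(s,p,\zeta)$ on
$[0,1]\times\C^{38}\times\C^N$ which equals $1$ near the closed set
$\{(s,j_s(\zeta),\zeta)\mid\zeta\in Z\}$, and whose support lies in the
open set $\{p\in U,\ |p-j_s(\zeta)|<1\}$. Consider the time-dependent
vector field $\chi\cdot\partial_sj_s(\zeta)$ in the $p$-direction. For
each $\zeta$ it has compact support. So it integrates to diffeomorphisms
$\Psi_s$ of $\C^{38}\times\C^N$.

Near $Z_0$, we have
$\Psi_s(p,\zeta)=(p+j_s(\zeta)-j_0(\zeta),\zeta)$. Hence
$\bg_s\circ\Psi_s$ has zero set $Z_0$, and equals $\bg_0$ near $Z_0$. Near
$(\C^{38}\setminus U)\times\C^N$, every $\Psi_s$ is the identity. The
observation thus applies to both $\bF\circ\Psi_s$ and
$\bg_s\circ\Psi_s$. It gives
\[
\bF\circ\Psi_1=\Xi'\,\bF,\qquad \bg_1\circ\Psi_1=\Xi''\,\bg_0 .
\]
Let $\Xi$ be the inverse transpose of $\Xi'\otimes\Xi''$. By \eqref{eq:f},
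the diffeomorphism
\[
\Psi(p,\zeta,\mathbf y)=
\bigl(\Psi_1(p,\zeta),\ \Xi(p,\zeta)\,\mathbf y\bigr)
\]
satisfies $f_1\circ\Psi=f_0$.
\end{proof}

\begin{prop}
\label{prop:inequiv}
The Hurewicz map $\pi_{186}(\wU_\e)\otimes\Q\to H_{186}(\wU_\e;\Q)$ is
onto for $\e=0$. If $\bar z\ne0$, it is not onto for $\e=1$.
\end{prop}

\begin{proof}
All homology is rational. The universal cover of $U_\e$ is
$\wU_\e=(\wU\times\C^N)\setminus\widetilde Z_\e$. Since $j_\e$ lands in
one fiber over $T$, the preimage $\widetilde Z_\e$ of $Z_\e$ is a disjoint
union of copies of $Z$. The homology of $\wU$ vanishes above degree
$2d=74$, and $187-2\cdot39=k$. The exact sequence of the pair and the Thom
isomorphism therefore give
\begin{equation}
\label{eq:thom}
H_{186}(\wU_\e)\cong H_{187}(\wU\times\C^N,\wU_\e)\cong
H_k(\widetilde Z_\e)=\bigoplus H_k(Z).
\end{equation}

Let $\e=0$. Each copy of $Z$ has the form $\{\tilde p\}\times Z$. Take a
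small ball $\Delta\subset\wU$ around $\tilde p$. The homology of
$(\Delta\times\C^N)\setminus(\{\tilde p\}\times Z)$ maps onto the
corresponding summand of \eqref{eq:thom}. This space is homotopy
equivalent to the join $\partial\Delta*(\C^N\setminus Z)$. The join is a
simply connected suspension, so its rational homology is spherical. This
proves the first claim.

Now let $\e=1$, and fix one copy $Z'$ of $Z$ in $\widetilde Z_1$. We show
that the $Z'$-component of every spherical class is killed by $\kappa_*$.
Since $\kappa_*\ne0$ on $H_k(Z)$, this will finish the proof.

Let $\sigma\colon S^{186}\to\wU_1$ be a smooth map, and choose
$\zeta_0\in\C^N\setminus Z$. Contracting the $\C^N$-coordinate to
$\zeta_0$ gives a homotopy
\[
\Sigma\colon S^{186}\times[0,1]\to\wU\times\C^N
\]
from $\sigma$ to a sphere in $\wU\times\{\zeta_0\}\subset\wU_1$. The
latter sphere is null-homologous there. Perturb $\Sigma$, relative to the
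ends, to be transverse to $\widetilde Z_1$. Then $\mathcal N=\Sigma^{-1}(Z')$
is a closed oriented $k$-manifold. Let $\nu\colon\mathcal N\to Z'=Z$ be
the restriction of $\Sigma$. The $Z'$-component of $\sigma$ in
\eqref{eq:thom} is $\pm\nu_*[\mathcal N]$.

Since $k<186$, the inclusion $\mathcal N\subset S^{186}\times[0,1]$ is
null-homotopic. Composing it with $\Sigma$ and the projection to $U$, we
see that $j_1\circ\nu\colon\mathcal N\to U$ is null-homotopic. By
\eqref{eq:j1}, the map $\kappa\circ\nu$ therefore lifts to the homotopy
fiber $\mathcal F$ of $\pm z\colon S^k\to\wU$. The Wang sequence of the
fibration $\Omega\wU\to\mathcal F\to S^k$ contains the segment
\[
H_k(\mathcal F)\to H_k(S^k)\to H_{k-1}(\Omega\wU).
\]
The second map sends a generator to $\pm\bar z\ne0$, so the first map is
zero. Hence $\kappa_*\nu_*[\mathcal N]=0$, as claimed.
\end{proof}

\begin{remark}
By general position, $\pi_j(M_\e)=\pi_j(U\times\C^*)$ for $j\le76$. In
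particular, $M_0$ and $M_1$ have the same first non-zero higher homotopy
group. It is $\pi_{37}$, the permutation module on the sheets. So a
presentation of this module, of the kind given in \cite{PS}, cannot
distinguish the two complements.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:word}}
Carry out the construction of \S\ref{sec:config} for the empty word, so
that $\lambda_m=(1,1)$. Let $f$ be an integer multiple of
$\langle\mathbf y,\bF(p)\rangle$, with $\mathbf y\in\C^r$, chosen to have
integer coefficients. As in \S\ref{subsec:polys},
$M(f)\simeq U\times\C^*$. Set $\alpha=a_0(\omega)$, $\beta=b_0(0)$, and
$\gamma=c(0)$.

Given a word $w$ in the generators of $G$, let $v=(1,w)\,\omega\in L'$.
Let $g\in\pi_1(U)=L^2$ be the deck translation by $(v-\omega,0)$. Then $g$
is computable from $w$, and the two products in the theorem are $\mu(v)$
and $\mu(\omega)$.

If $w=1$ in $G$, then $(1,w)\in\Lambda$ by \eqref{eq:mih}. So
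$\mu(v)=\mu(\omega)$, by Theorem~\ref{thm:machine}\eqref{t1}. If $w\ne1$,
then $v\notin\Lambda\omega$, by \eqref{eq:mih} and the freeness of the
action. Apply Theorem~\ref{thm:machine}\eqref{t2}, with $h$ the indicator
function of $\Lambda\omega$ and $h_*=0$. It shows that
$\mu(v)-\mu(\omega)$ has infinite order. Thus, deciding the equality,
integrally or rationally, would solve the word problem in $G$. \qed

\subsection{Proof of Corollary~\ref{cor:list}}
Take $(f,g)=(f_0,f_1)$. If $u=1$, all the questions have a positive
answer, by Theorem~\ref{thm:main}\eqref{m1}.

Suppose $u\ne1$. By \eqref{eq:type} and Proposition~\ref{prop:inequiv},
the complements are not homotopy equivalent. Moreover, no fiber
$f_0^{-1}(a)$ is homotopy equivalent to a fiber $f_1^{-1}(a')$ with
$aa'\ne0$. This settles \eqref{c2}--\eqref{c4}. It also settles
\eqref{c1}, since any homeomorphism $\psi$ of $\C$ satisfies
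$\psi(a)\ne0$ for some $a\ne0$.

For the homogeneous case, choose $D$ larger than both degrees, and set
$\hat f_\e=x_0^Df_\e(x/x_0)$. In the coordinates $(x_0,x')=(x_0,x/x_0)$,
the complement of $V(\hat f_\e)$ is $\C^*\times M_\e$. The Milnor fiber is
$\{x_0^Df_\e(x')=1\}$, a connected cyclic cover of $M_\e$. If $u=1$, the
map $(x_0,x')\mapsto(x_0,\Psi(x'))$ identifies the two complements, and
the two Milnor fibers. If $u\ne1$, their universal covers are not homotopy
equivalent. \qed

\subsection{Proof of Corollary~\ref{cor:count}}
By Hardt's theorem \cite{Hd}, the family of complements in degree at most
$D$ is semi-algebraically trivial over each piece of a finite partition of
the parameter space. This gives finiteness. Such a trivialization exists
over the real algebraic numbers. It can be found by search, because its
validity is a decidable first-order statement; see \cite{BPR}. Hence we
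can compute a finite list of polynomials representing all the homotopy
types.

Suppose the number of types were computable. Given $u$, take $D$ at least
the degrees of $f_0$ and $f_1$, and append these two polynomials to the
list. By effective triangulation \cite{BPR}, replace each complement by a
homotopy equivalent finite complex. Homotopy equivalences between finite
complexes can be enumerated, using simplicial maps and homotopies on
subdivisions. Enumerate them, merging classes, until the number of classes
equals the known number of types. At that point we know whether
$M_0\simeq M_1$, and hence whether $u=1$ in $G$. This is a
contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{On the cobar construction}, Proc. Nat.
Acad. Sci. USA \textbf{42} (1956), 409--412.

\bibitem{An} D.~Anick, \emph{Diophantine equations, Hilbert series, and
undecidable spaces}, Ann. of Math. \textbf{122} (1985), 87--112.

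\bibitem{ABH} A.~Asok, T.~Bachmann, M.~J.~Hopkins, \emph{Algebraic vs.\
analytic: a survey}, arXiv:2607.26190.

\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy, \emph{Algorithms in real
algebraic geometry}, 2nd ed., Springer, 2006.

\bibitem{BT} A.~Bodin, M.~Tib\u ar, \emph{Topological equivalence of
complex polynomials}, Adv. Math. \textbf{199} (2006), 136--150.

\bibitem{BMV} O.~Bogopolski, A.~Martino, E.~Ventura, \emph{Orbit
decidability and the conjugacy problem for some extensions of groups},
Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem{Br} E.~H.~Brown, \emph{Finite computability of Postnikov
complexes}, Ann. of Math. \textbf{65} (1957), 1--20.

\bibitem{CCX} D.~Cohen, F.~Cohen, M.~Xicot\'encatl, \emph{Lie algebras
associated to fiber-type arrangements}, Int. Math. Res. Not. (2003),
no.~29, 1591--1621.

\bibitem{CM} D.~J.~Collins, C.~F.~Miller III, \emph{The word problem in
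groups of cohomological dimension $2$}, in: Groups St.~Andrews 1997 in
Bath, I, London Math. Soc. Lecture Note Ser. \textbf{260}, 1999, 211--218.

\bibitem{DP} A.~Dimca, S.~Papadima, \emph{Hypersurface complements, Milnor
fibers and higher homotopy groups of arrangements}, Ann. of Math.
\textbf{158} (2003), 473--507.

\bibitem{Fu} T.~Fukuda, \emph{Types topologiques des polyn\^omes}, Publ.
Math. IH\'ES \textbf{46} (1976), 87--106.

\bibitem{Hd} R.~Hardt, \emph{Semi-algebraic local-triviality in
semi-algebraic mappings}, Amer. J. Math. \textbf{102} (1980), 291--302.

\bibitem{Ha} A.~Hattori, \emph{Topology of $\C^n$ minus a finite number of
affine hyperplanes in general position}, J. Fac. Sci. Univ. Tokyo
\textbf{22} (1975), 205--219.

\bibitem{Jo} J.-P.~Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
$K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341},
Springer, 1973, 293--316.

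\bibitem{Kh} O.~Kharlampovich, \emph{A finitely presented solvable group
with unsolvable word problem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45}
(1981), 852--873.

\bibitem{Li} A.~Libgober, \emph{Homotopy groups of the complements to
singular hypersurfaces, II}, Ann. of Math. \textbf{139} (1994), 117--144.

\bibitem{LT} A.~Libgober, M.~Tib\u ar, \emph{Homotopy groups of
complements and non-isolated singularities}, Int. Math. Res. Not. (2002),
no.~17, 871--888.

\bibitem{Ma} A.~A.~Markov, \emph{The insolubility of the problem of
homeomorphy}, Dokl. Akad. Nauk SSSR \textbf{121} (1958), 218--220.

\bibitem{Mi} K.~A.~Mihailova, \emph{The occurrence problem for direct
products of groups}, Dokl. Akad. Nauk SSSR \textbf{119} (1958),
1103--1105.

\bibitem{Mo} J.~Morgan, \emph{The algebraic topology of smooth algebraic
varieties}, Publ. Math. IH\'ES \textbf{48} (1978), 137--204.

\bibitem{NW} A.~Nabutovsky, S.~Weinberger, \emph{Algorithmic aspects of
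homeomorphism problems}, Contemp. Math. \textbf{231} (1999), 245--250.

\bibitem{PS} S.~Papadima, A.~I.~Suciu, \emph{Higher homotopy groups of
complements of complex hyperplane arrangements}, Adv. Math. \textbf{165}
(2002), 71--100.

\bibitem{Qu} D.~Quillen, \emph{Projective modules over polynomial rings},
Invent. Math. \textbf{36} (1976), 167--171.

\bibitem{Sa} H.~Samelson, \emph{A connection between the Whitehead and the
Pontryagin product}, Amer. J. Math. \textbf{75} (1953), 744--752.

\bibitem{Wh} G.~W.~Whitehead, \emph{Elements of homotopy theory}, Grad.
Texts in Math. \textbf{61}, Springer, 1978.

\bibitem{Wi} J.~Winkelmann, \emph{On automorphisms of complements of
analytic subsets in $\C^n$}, Math. Z. \textbf{204} (1990), 117--127.

\end{thebibliography}

\end{document}
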